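\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\uu}{\mathcal{U}}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title[Iterated spreading models]{A short solution of the problem of iterated spreading models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Argyros, Kanellopoulos and Tyros found a reflexive space none of whose finite order or iterated spreading models contains $\ell^p$ or $c_0$. A short proof of their theorem is given, for the same space. It rests on three inequalities which exclude $\ell^p$ and $c_0$ and are inherited by block spreading models of every finite order. A direct proof of their dichotomy for $k$-Ces\`aro summability, using no density theorem, is also included.
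\end{abstract}

\maketitle

\section*{Introduction}
This note concerns a question of E. Odell and Th. Schlumprecht \cite[Problems 1.4 and 1.5]{OS}. Having built a space no spreading model of which contains $\ell^p$, $1\leq p<\infty$, or $c_0$, they asked whether these spaces can still be avoided when the passage to a spreading model is repeated. Spreading models go back to A. Brunel and L. Sucheston \cite{BS}, and B. Beauzamy and B. Maurey \cite{BM} had shown that repeating the construction may produce new ones.

The question was settled by S. A. Argyros, V. Kanellopoulos and K. Tyros \cite{AKT}, who introduced the $k$-spreading models for this purpose. Their example is a variant of the space of \cite{OS}. Both spaces are instances of the space $X$ described in Section \ref{s2}, for which we prove the following.

\begin{thm}\label{main}
Let $r\geq0$, $k_1,\ldots,k_r\in\nn$ and $Z_0=X$. For $1\leq i\leq r$, let $Z_i$ be the space generated by a $k_i$-spreading model of $Z_{i-1}$. Then $Z_r$ is reflexive and has no subspace isomorphic to $\ell^p$, $1\leq p<\infty$, or to $c_0$.
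\end{thm}

The case $r=1$ is the main theorem of \cite[Section 11]{AKT}. The case $k_1=\ldots=k_r=1$ is its corollary on $r$-iterated spreading models, which answers the question.

The proof in \cite{AKT} carries every iterated model back to $X$, as a model of higher order. It needs the composition theorem, the analysis of singular and unconditional models, subordinated $k$-sequences and their tree decompositions, and higher order versions of the non distortion of $\ell^1$ and of the reduction of $\ell^1$ models to block ones. We go in the opposite direction and carry the structure of $X$ forward to its models. The norm of $X$ is essentially an $\ell^2$-sum of seminorms, each of which is small on long averages. In a block spreading model each seminorm has a limit, but some of the $\ell^2$-sum may escape to infinity. The key point is that the lost part is exactly $c^2\sum a_i^2$, where $(a_i)$ are the coefficients of the vector. Adding the seminorms $c|a_i|$ to the list therefore restores the original structure. Thus iteration costs nothing, and $\ell^1$ has to be excluded only as a subspace, using ordinary block sequences.

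The same framework gives a short proof of the other principal result of \cite{AKT}, stated there as Theorem 1. For $k=1$ it is due to H. P. Rosenthal.

\begin{thm}\label{ces}
Every weakly relatively compact $k$-sequence $(x_s)_{s\in[\nn]^k}$ in a Banach space $Z$ admits an infinite set $M\subseteq\nn$ with at least one of the following properties.
\begin{enumerate}
\item[(1)] $(x_s)_{s\in[M]^k}$ generates a $k$-spreading model equivalent to the basis of $\ell^1$.
\item[(2)] For some $x_0\in Z$ and all infinite $L\subseteq M$, $(x_s)_{s\in[L]^k}$ is $k$-Ces\`aro summable to $x_0$, that is, $\binom nk^{-1}\sum_{s\in[\{1,\ldots,n\}]^k}x_{L(s)}\to x_0$ in norm.
\end{enumerate}
\end{thm}

In \cite{AKT} this depends on a density lemma for plegma families, derived from the Furstenberg--Katznelson theorem. That lemma also follows from the elementary bounds for crossing matchings in \cite[Section 2.1]{FJKMV}. We need no density result, only the almost invariance of Ces\`aro means under translation.

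Several ingredients are borrowed. The estimates in Lemma \ref{X} and Proposition \ref{nolp} are adapted from \cite[Section 1]{OS}, where one also finds the use of weak limits in $\ell^2$ and the passage of the individual seminorms to a spreading model. The telescoping sum in the proof of Theorem \ref{main} is the one behind the tree decompositions of \cite{AKT}, and the doubling of coefficients in Section \ref{s4} comes from the same paper. Describing spreading models by ultrafilter limits is classical (see \cite{BL,KM}), and Lemma \ref{select} is the usual ultrafilter proof of Ramsey's theorem. Iterated models of other spaces are controlled one step at a time in \cite{AM}. Our contribution is the class of norms in Definition \ref{tame} and its stability, Proposition \ref{stable}.

\subsection*{Notation}
All spaces are real. We write $[M]^k$ for the set of $k$-element subsets of $M\subseteq\nn$, and $M(i)$ for the $i$-th smallest element of $M$. For a finite set $s$ we put $M(s)=\{M(i):i\in s\}$ and $s|d=\{s(1),\ldots,s(d)\}$, with $s|0=\emptyset$. Finite sets $I_1,\ldots,I_n$, possibly empty, are \emph{successive} if all elements of $I_i$ precede all elements of $I_j$ whenever $i<j$. Vectors of $c_{00}$ are successive if their supports are. The restriction of a vector $u$ to $I$ is $Iu$. A seminorm $\rho$ on $c_{00}$ is \emph{solid} if $\rho(u)\leq\rho(v)$ whenever $|u|\leq|v|$ coordinatewise.

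We use the following classical facts (see \cite{AK,LT}), in which $Y$ is $c_0$ or $\ell^p$, $1\leq p<\infty$.
\begin{enumerate}
\item[(F1)] (Bessaga--Pe\l czy\'nski) If a space with a basis contains $Y$, then it has a block sequence equivalent to the basis of $Y$.
\item[(F2)] (James) If $0<\eta<1$, every sequence equivalent to the basis of $\ell^1$ has a normalized block sequence $(u_i)$ with $\|\sum a_iu_i\|\geq\eta\sum|a_i|$ for all $a\in c_{00}$.
\item[(F3)] (James) A space with an unconditional basis which contains neither $c_0$ nor $\ell^1$ is reflexive.
\item[(F4)] If a finite direct sum contains $Y$, then so does a summand. (Sums of strictly singular operators are strictly singular, and $Y$ embeds into each of its infinite dimensional closed subspaces.)
\end{enumerate}
We also use the Banach--Saks theorem: every bounded sequence in $\ell^2$ has a subsequence whose arithmetic means converge in norm.

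\section{$k$-spreading models as iterated limits}
In this section we recall the notions introduced in \cite{AKT} and express them through an ultrafilter.

\subsection{Definitions}
A \emph{$k$-sequence} is a family $x=(x_s)_{s\in[\nn]^k}$. A tuple $(s_i)_{i=1}^l$ in $[\nn]^k$ is \emph{plegma} if
\begin{equation}\label{order}
s_1(1)<\ldots<s_l(1)<s_1(2)<\ldots<s_l(2)<\ldots<s_1(k)<\ldots<s_l(k).
\end{equation}
Let $x$ take values in a Banach space, let $M\subseteq\nn$ be infinite, and let $N$ be a seminorm on $c_{00}$. Then $(x_s)_{s\in[M]^k}$ \emph{generates} the unit vector basis of $(c_{00},N)$ as a \emph{$k$-spreading model} if there are positive numbers $\delta_m\to0$ such that
\begin{equation}\label{gen}
\Big|\,\Big\|\sum_{i=1}^la_ix_{s_i}\Big\|-N(a)\Big|\leq\delta_m
\end{equation}
whenever $l\leq m$, $a\in[-1,1]^l$, and $(s_i)_{i=1}^l$ is plegma in $[M]^k$ with $s_1(1)\geq M(m)$. For $k=1$ these are the ordinary spreading models. The \emph{space generated} by the model is the completion of $(c_{00},N)$ modulo the null vectors.

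\subsection{Iterated limits}
Fix a free ultrafilter $\uu$ on $\nn$. For a bounded real function $f$ of plegma $l$-tuples, let $\Lim f$ be its iterated limit along $\uu$ in the $kl$ variables listed in (\ref{order}), the largest variable being innermost. Variables on which $f$ does not depend may be omitted. As $\Lim$ is itself a limit along an ultrafilter, it commutes with continuous operations. It also preserves inequalities that hold for \emph{almost all} tuples, that is, on a set whose indicator has limit $1$.

For a bounded $k$-sequence $x$ and $a=(a_1,\ldots,a_l,0,\ldots)\in c_{00}$, put
\[N_x(a)=\Lim\Big\|\sum_{i=1}^la_ix_{s_i}\Big\|.\]
This is a seminorm, and its value is unchanged when zeros are inserted in $a$. If (\ref{gen}) holds, then the $k$-sequence $y_s=x_{M(s)}$ is bounded and $N=N_y$. So every $k$-spreading model is given by a seminorm of this form.

When the range of $x$ is weakly relatively compact, we define $x_t$ for $|t|=k-1,\ldots,0$ in turn by
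\begin{equation}\label{weak}
x_t=\text{weak-}\lim_{n\to\uu}x_{t\cup\{n\}}.
\end{equation}

\begin{lem}\label{convex}
Let $x$ be a weakly relatively compact $k$-sequence. For all $a\in\rr^l$ and $d_1,\ldots,d_l\in\{0,\ldots,k\}$ we have
$\Lim\|\sum_{i=1}^la_ix_{s_i|d_i}\|\leq N_x(a)$.
\end{lem}
\begin{proof}
It suffices to show that replacing one $d_j\geq1$ by $d_j-1$ does not increase the left side. Fix the variables preceding $n=s_j(d_j)$. This fixes $t=s_j|(d_j-1)$. Let $g(z)$ be the iterated limit of $\|a_jz+\sum_{i\neq j}a_ix_{s_i|d_i}\|$ in the variables following $n$. The function $g$ does not depend on $n$. It is convex and Lipschitz, hence weakly lower semicontinuous, so $g(x_t)\leq\lim_{n\to\uu}g(x_{t\cup\{n\}})$. Now take the limits in the fixed variables.
\end{proof}

\section{The space $X$ and tame norms}\label{s2}
In this section we isolate the properties of $X$ that rule out $\ell^p$ and $c_0$.

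\subsection{The definition of the space $X$}
Fix positive integers $n_j$ and positive reals $m_j$ such that
\begin{equation}\label{par}
\sum_{j=1}^\infty m_j^{-2}<1\qquad\text{and}\qquad n_j^\alpha/m_j\to\infty\ \text{ for every }\alpha>0.
\end{equation}
The space $X$ is the completion of $c_{00}$ under the solid norm satisfying
\begin{equation}\label{norm}
\|u\|=\max\Big\{\|u\|_\infty,\Big(\sum_{j=1}^\infty\rho_j(u)^2\Big)^{1/2}\Big\},\qquad
\rho_j(u)=\sup\frac1{m_j}\sum_{q=1}^{n_j}\|I_qu\|,
\end{equation}
where the supremum is over successive sets $I_1,\ldots,I_{n_j}$. As usual, this norm is obtained by iterating (\ref{norm}) from $\|\cdot\|_\infty$: the iterates are solid, increasing and dominated by the $\ell^1$ norm. The parameters of \cite{AKT} satisfy (\ref{par}), and so do those of \cite{OS}, where $m_j=\log_2(1+n_j)$.

\subsection{Tame norms and their basic properties}
\begin{defn}\label{tame}
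A solid norm on $c_{00}$ is tame if there are a sequence of solid seminorms $(\rho_\gamma)_\gamma$ and constants $\theta_\gamma,C_\gamma\geq0$ with $\sum_\gamma\theta_\gamma^2<1$ such that, for all $u\in c_{00}$ and all successive $u_1,\ldots,u_n$,
\begin{enumerate}
\item[(T1)] $\|u\|^2\leq\sum_\gamma\rho_\gamma(u)^2\leq2\|u\|^2$;
\item[(T2)] $\rho_\gamma(u_1+\ldots+u_n)\leq(\theta_\gamma n+C_\gamma)\max_i\|u_i\|$ for every $\gamma$;
\item[(T3)] $\|u_1+\ldots+u_n\|\geq m_j^{-1}\sum_i\|u_i\|$ whenever $n=n_j$.
\end{enumerate}
The completion of $c_{00}$ under a tame norm is called a tame space.
\end{defn}

\begin{lem}\label{X}
The space $X$ is tame.
\end{lem}
\begin{proof}
Take the seminorms $\rho_j$ together with $\rho_0=\|\cdot\|_\infty$. Then (T1) and (T3) follow from (\ref{norm}), and $\rho_0$ satisfies (T2) with $\theta_0=0$, $C_0=1$. Let $I_1,\ldots,I_{n_j}$ and $u_1,\ldots,u_n$ be successive, and consider the pairs $(q,i)$ with $I_qu_i\neq0$. No two of them satisfy $q<q'$ and $i>i'$. Hence $q+i$ determines the pair, and there are at most $n+n_j$ pairs. Since $\|I_qu_i\|\leq\|u_i\|$, (T2) holds with $\theta_j=1/m_j$ and $C_j=n_j/m_j$.
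\end{proof}

\begin{prop}\label{nolp}
A tame space contains no $\ell^p$, $1\leq p<\infty$, and no $c_0$. In particular it is reflexive.
\end{prop}
\begin{proof}
By (F1) we need only consider block sequences. If one were equivalent to the basis of $\ell^p$ with $p>1$, or of $c_0$ (read $1/p=0$), then (T3) would give $n_j/m_j=O(n_j^{1/p})$, contrary to (\ref{par}).

Suppose that the space contains $\ell^1$. Choose $0<\eta<1$ with $\eta^2>\sum\theta_\gamma^2$, and a normalized block sequence $(u_i)$ as in (F2). By (T1) the vectors $w_i=(\rho_\gamma(u_i))_\gamma$ are bounded in $\ell^2$. Passing to a subsequence, we may assume that $h_n=\frac1n\sum_{i\leq n}w_i$ converges in norm to some $h\in\ell^2$. The averages $v_n=\frac1n\sum_{i\leq n}u_i$ satisfy both $\rho_\gamma(v_n)\leq\theta_\gamma+C_\gamma/n$ and $\rho_\gamma(v_n)\leq h_n(\gamma)$. So, for every $m$,
\[\eta^2\leq\limsup_n\|v_n\|^2\leq\sum_{\gamma\leq m}\theta_\gamma^2+\sum_{\gamma>m}h(\gamma)^2.\]
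Letting $m\to\infty$ contradicts the choice of $\eta$. Reflexivity follows from (F3).
\end{proof}

\section{The $k$-spreading models of tame spaces}
In this section we show that tameness passes to the models of $k$-sequences which are weakly null in their last variable. Theorem \ref{main} then follows by telescoping.

\subsection{Stability of tame norms}
\begin{prop}\label{stable}
Let $y$ be a bounded $k$-sequence in a tame space such that $y_{t\cup\{n\}}\to0$ weakly as $n\to\uu$, for every $t\in[\nn]^{k-1}$. Then $N_y$ is either zero or a tame norm.
\end{prop}
\begin{proof}
Assume that $N_y\neq0$, and let $\rho_\gamma,\theta_\gamma,C_\gamma$ be as in Definition \ref{tame}.

\smallskip
\textbf{Step 1.} \emph{We may assume that every $y_s$ lies in $c_{00}$ and that $y_{s_1},\ldots,y_{s_l}$ are successive for almost all plegma $l$-tuples.}

Let $P_r$ be the projection onto the first $r$ coordinates, and let $r(s)$ be the largest $r\in\{0,\ldots,\max s\}$ with $\|P_ry_s\|\leq2^{-r}$. Choose $y'_s\in c_{00}$ supported after $r(s)$ with $\|y_s-y'_s\|\leq2^{1-r(s)}$. By hypothesis, $r(t\cup\{n\})\to\infty$ along $\uu$ for each $t$. Hence $\Lim\|y_s-y'_s\|=0$ and $N_{y'}=N_y$. In (\ref{order}), the variable $s_i(k)$ follows the other elements of $s_i$ and all elements of $s_1,\ldots,s_{i-1}$. Once those are fixed, $y'_{s_i}$ is supported after $y'_{s_1},\ldots,y'_{s_{i-1}}$ for a set of values of $s_i(k)$ belonging to $\uu$. So we may replace $y$ by $y'$.

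\smallskip
\textbf{Step 2.} \emph{Passing to the limit in} (T2) \emph{and} (T3).

Put $\sigma_\gamma(a)=\Lim\rho_\gamma(\sum a_iy_{s_i})$. For almost all tuples, the map $a\mapsto\sum a_iy_{s_i}$ preserves the relation $|a|\leq|b|$ and sends successive vectors to successive vectors. Therefore $N_y$ and the $\sigma_\gamma$ are solid, and they satisfy (T2) and (T3) with the same constants. Moreover, $N_y$ takes the same value on all unit vectors. This value is nonzero, so $N_y$ is a norm by solidity.

\smallskip
\textbf{Step 3.} \emph{There is $c\geq0$ such that, for all $a\in c_{00}$,}
\begin{equation}\label{key}
\Lim\sum_\gamma\rho_\gamma\Big(\sum_ia_iy_{s_i}\Big)^2=\sum_\gamma\sigma_\gamma(a)^2+c^2\sum_ia_i^2.
\end{equation}

The vectors $w_s=(\rho_\gamma(y_s))_\gamma$ form a bounded $k$-sequence in $\ell^2$. Define $w_\emptyset$ by (\ref{weak}), and let $Q_m$ be the projection of $\ell^2$ onto the coordinates $\gamma>m$. The numbers $c_m=\Lim\|Q_mw_s\|$ decrease to some $c\geq0$. For $i\neq j$ we have
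\[\Lim\langle Q_mw_{s_i},Q_mw_{s_j}\rangle=\|Q_mw_\emptyset\|^2,\]
because each of the limits acts on just one factor, and the inner product is weakly continuous in each factor.

If $\rho$ is solid and $z_1,\ldots,z_l$ are successive, then $\max\rho(z_i)\leq\rho(\sum z_i)\leq\sum\rho(z_i)$, and consequently
\[\Big|\rho\Big(\sum_iz_i\Big)^2-\sum_i\rho(z_i)^2\Big|\leq\sum_{i\neq j}\rho(z_i)\rho(z_j).\]
Apply this to $\rho=\rho_\gamma$ and $z_i=a_iy_{s_i}$, sum over $\gamma>m$, and take $\Lim$. Since the finite sum over $\gamma\leq m$ commutes with $\Lim$, the left side $S$ of (\ref{key}) satisfies
\[\Big|S-\sum_{\gamma\leq m}\sigma_\gamma(a)^2-c_m^2\sum_ia_i^2\Big|\leq\Big(\sum_i|a_i|\Big)^2\|Q_mw_\emptyset\|^2.\]
Letting $m\to\infty$ gives (\ref{key}).

\smallskip
\textbf{Step 4.} \emph{Restoring} (T1).

Add to the $\sigma_\gamma$ the solid seminorms $\tau_i(a)=c|a_i|$, $i\in\nn$. The left side of (\ref{key}) lies between $N_y(a)^2$ and $2N_y(a)^2$, so the enlarged family satisfies (T1). In particular $\tau_i\leq\sqrt2N_y$. Among successive vectors at most one has a nonzero $i$-th coordinate, so $\tau_i$ satisfies (T2) with $\theta=0$ and $C=\sqrt2$. The sum $\sum\theta_\gamma^2$ is unchanged, and $N_y$ is tame.
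\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\mathcal D$ be the class of Banach spaces which embed isomorphically into a finite direct sum of tame spaces. It contains $X$ by Lemma \ref{X}. By Proposition \ref{nolp} and (F4), its members are reflexive and contain no $\ell^p$ or $c_0$. It therefore suffices to show that, for every bounded $k$-sequence $x$ in a space $Z\in\mathcal D$, the space generated by $(c_{00},N_x)$ belongs to $\mathcal D$.

Suppose first that $Z$ is tame. It is then reflexive, so the limits (\ref{weak}) exist. For $1\leq d\leq k$ define a $d$-sequence $y^d$ by $y^d_t=x_t-x_{t|(d-1)}$. By (\ref{weak}) and Proposition \ref{stable}, each $N_{y^d}$ is zero or tame. Since $x_s=x_\emptyset+\sum_{d=1}^ky^d_{s|d}$, we have
\[N_x(a)\leq\|x_\emptyset\|\,\Big|\sum_ia_i\Big|+\sum_{d=1}^kN_{y^d}(a)\leq(2k+1)N_x(a).\]
The second inequality holds because Lemma \ref{convex} bounds the first term by $N_x(a)$ and each of the others by $2N_x(a)$.

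For general $Z\in\mathcal D$, let $T_1,\ldots,T_q$ be the coordinates of an embedding into a sum of tame spaces. Then $N_x$ is equivalent to $N_{T_1x}+\ldots+N_{T_qx}$. By the previous paragraph it is equivalent to a seminorm
\[\beta\Big|\sum_ia_i\Big|+N_1(a)+\ldots+N_m(a),\]
where $\beta\geq0$, $m\geq0$, and $N_1,\ldots,N_m$ are tame norms, with completions $E_1,\ldots,E_m$. The map $a\mapsto(\beta\sum a_i,a,\ldots,a)$ induces an isomorphic embedding of the generated space into $\rr\oplus E_1\oplus\ldots\oplus E_m$. As $\rr$ embeds into $X$, the generated space belongs to $\mathcal D$. \qed

\section{$k$-Ces\`aro summability and $\ell^1$ $k$-spreading models}\label{s4}
This section is independent of the previous two. We first realize the iterated limits on an infinite subset of $\nn$.

\subsection{Existence of $k$-spreading models}
\begin{lem}\label{select}
Given finitely many bounded $k$-sequences, there is an infinite $M\subseteq\nn$ such that each of them, say $x$, satisfies (\ref{gen}) with $N=N_x$ and $\delta_m=2^{1-m}$.
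\end{lem}
\begin{proof}
By (\ref{order}), each $F\in[\nn]^{kl}$ is the union of a unique plegma $l$-tuple $(s_i)$. Let $f_l(F)$ be the function $a\mapsto\|\sum a_ix_{s_i}\|$ on $[-1,1]^l$. By the Arzel\`a--Ascoli theorem these functions lie in a compact subset of $C([-1,1]^l)$. We can thus extend $f_l$ to smaller sets by the uniform limits $f_l(G)=\lim_{n\to\uu}f_l(G\cup\{n\})$, and $f_l(\emptyset)$ is the restriction of $N_x$. Choose $M(1)<M(2)<\ldots$ so that
\[\|f_l(G\cup\{M(n)\})-f_l(G)\|_\infty\leq2^{-n}\]
for each of the given $k$-sequences, all $l\leq n$, and all $G\subseteq\{M(1),\ldots,M(n-1)\}$ with $|G|<kl$. This is possible, since at each stage there are finitely many conditions and each holds on a set in $\uu$. If $l\leq m$ and $F\in[M]^{kl}$ has $\min F\geq M(m)$, summing over the initial segments of $F$ gives $\|f_l(F)-f_l(\emptyset)\|_\infty\leq2^{1-m}$.
\end{proof}

\subsection{Proof of Theorem \ref{ces}}
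Let $x_0=x_\emptyset$ be given by (\ref{weak}) and put $y_s=x_s-x_0$, so that $y_\emptyset=0$. Choose $M$ by Lemma \ref{select} for both $x$ and $y$, and set
\[\lambda=\inf\Big\{N_y(b):b\in c_{00},\ b\geq0,\ \sum_ib_i=1\Big\}.\]

Suppose that $\lambda>0$. Given $a\in\rr^l$, let $v=(a_1,\ldots,a_l,-a_1,\ldots,-a_l)$. The coordinates of $v$ sum to $0$, and those of its positive part $v^+$ sum to $\sum|a_i|$. By Lemma \ref{convex}, applied to $y$ with $d_i=k$ if $v_i>0$ and $d_i=0$ otherwise,
\[2N_x(a)\geq N_x(v)=N_y(v)\geq N_y(v^+)\geq\lambda\sum_i|a_i|.\]
The upper $\ell^1$ estimate is the triangle inequality, so (1) holds.

Suppose that $\lambda=0$, and let $L\subseteq M$ be infinite and $\varepsilon>0$. Choose $b_1,\ldots,b_l\geq0$ with sum $1$, and $m\geq l$, such that $N_y(b)+\delta_m<\varepsilon$. Write $\mathcal S_n=[\{1,\ldots,n\}]^k$, and let $s+i$ be the translate of $s$ by $i$. For $1\leq i\leq l$, the family $\mathcal S_n$ and its translate by $i$ differ in $O(n^{k-1})$ members. Since $y$ is bounded,
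\[\Big\|\sum_{s\in\mathcal S_n}y_{L(s)}\Big\|\leq\sum_{s\in\mathcal S_n}\Big\|\sum_{i=1}^lb_iy_{L(s+i)}\Big\|+O(n^{k-1}).\]
All but $O(n^{k-1})$ sets $s\in\mathcal S_n$ satisfy $s(1)\geq m$ and $s(d+1)-s(d)\geq l$ for $1\leq d<k$. For such $s$ the tuple $(L(s+i))_{i=1}^l$ is plegma in $[M]^k$ and starts after $M(m)$, so by (\ref{gen}) the corresponding term is less than $\varepsilon$. The remaining terms are uniformly bounded. Hence
\[\limsup_n\Big\|\binom nk^{-1}\sum_{s\in\mathcal S_n}x_{L(s)}-x_0\Big\|\leq\varepsilon,\]
and (2) follows. \qed

\begin{thebibliography}{99}
\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach Space Theory}, Springer, 2006.

\bibitem{AKT} S. A. Argyros, V. Kanellopoulos and K. Tyros, \emph{Finite order spreading models}, arXiv:1105.2732 (2011).

\bibitem{AM} S. A. Argyros and P. Motakis, \emph{Examples of $k$-iterated spreading models}, arXiv:1105.2714 (2011).

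\bibitem{BL} B. Beauzamy and J.-T. Laprest\'e, \emph{Mod\`eles \'etal\'es des espaces de Banach}, Hermann, 1984.

\bibitem{BM} B. Beauzamy and B. Maurey, \emph{Iteration of spreading models}, Ark. Mat. 17 (1979), 193--198.

\bibitem{BS} A. Brunel and L. Sucheston, \emph{On $B$-convex Banach spaces}, Math. Systems Theory 7 (1974), 294--299.

\bibitem{FJKMV} Z. F\"uredi, T. Jiang, A. Kostochka, D. Mubayi and J. Verstra\"ete, \emph{Extremal problems for convex geometric hypergraphs and ordered hypergraphs}, arXiv:1906.04575 (2019).

\bibitem{KM} J.-L. Krivine and B. Maurey, \emph{Espaces de Banach stables}, Israel J. Math. 39 (1981), 273--295.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.

\bibitem{OS} E. Odell and Th. Schlumprecht, \emph{On the richness of the set of $p$'s in Krivine's theorem}, Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995, 177--198. Numbering follows the preprint \emph{On impossible extensions of Krivine's Theorem}, arXiv:math/9308205.
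\end{thebibliography}

\end{document}
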